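\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\N}{\mathbb N}
\newcommand{\per}{\mathrm{per}}
\newcommand{\col}{\operatorname{col}}

\begin{document}

\title[A Short Proof of an Algebraic Preservation Theorem]
{A Short Proof of the Algebraic Preservation Theorem for
$\aleph_0$-Categorical Quantified Constraint Satisfaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and M\"uller showed that the positive Horn definable relations of an
$\aleph_0$-categorical structure are exactly those preserved by its
surjective periomorphisms. We give a short proof, based on the smallest
positive Horn definable relation containing a given one. The required
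periomorphism is built by repeating a single step, which uses a single
formula. Nothing is assumed from model theory except that there are finitely
many definable relations of each arity. The argument also determines exactly
which countable structures satisfy the theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{quantified constraint satisfaction problem} of a structure $\A$ is
the model checking problem on $\A$ for \emph{positive Horn} sentences, those
built with $\{\wedge,\exists,\forall\}$. Adding a positive Horn definable
relation to $\A$ does not make this problem harder, so one wants to know
which relations are definable. An \emph{algebraic preservation theorem}
answers such a question in terms of operations. For finite $\A$, the right
operations are the surjective polymorphisms, that is, the homomorphisms from
finite powers of $\A$ onto $\A$~\cite{BBCJK}.

For $\aleph_0$-categorical $\A$ the answer is due to Chen and
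M\"uller~\cite{CM}. They replace the finite powers by the \emph{periodic
power} $\A^{\per}$, which consists of the periodic sequences over $\A$, and
they call homomorphisms from $\A^{\per}$ to $\A$ \emph{periomorphisms}. Their
main theorem identifies positive Horn definability with preservation by
surjective periomorphisms.

Their proof, the only earlier one that we know, goes through a lemma
comparing two $\aleph_0$-categorical structures. That lemma is proved by back
and forth. One half realizes a type by saturation; the other lists the
formulas that fail at the target and weaves a counterexample to each into a
periodic sequence. To apply the lemma to a relation, one shows by means of
automorphisms that the relation is first-order definable, selects a second
list of counterexamples, forms a product of expansions of $\A$ by constants,
checks that it is $\aleph_0$-categorical, and returns to $\A^{\per}$ along an
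isomorphism $(\A^k)^{\per}\cong\A^{\per}$. Two further lemmas evaluate
positive Horn formulas in products and in periodic powers.

In this paper we give a direct proof of the full theorem. We work with the
\emph{pH-hull} of a relation, the smallest positive Horn definable relation
containing it. A tuple of periodic sequences has a finite set $X$ of columns.
We take a formula $\varphi(\bar x,y,z)$ that defines the hull of the cylinder
$X\times A$, and observe that
\[
\exists y\,\forall z\,\varphi(\bar x,y,z)
\]
does the work of both halves of the back and forth. The existential
quantifier puts a prescribed element into the domain of a partial
periomorphism, and the universal quantifier puts a prescribed element into
its range. No saturation, automorphisms, lists of counterexamples or
auxiliary structures are needed, and no quantifier is ever evaluated outside
$\A$.

The proof is in Section~\ref{sec:pres}. It yields the description of the
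pH-hull in \cite[Theorem~7.1]{CM} with no further work
(Section~\ref{sec:hull}). Moreover, the two properties of hulls on which it
rests are also necessary for the theorem to hold in a countable structure
(Section~\ref{sec:disc}).

\subsection*{Related work}
From \cite{CM} we keep the plan of building a periomorphism out of finite
maps that preserve positive Horn formulas, and the choice of periodic
witnesses in the easy direction. Back and forth arguments for Horn formulas
go back to Keisler~\cite{Keisler}. The preservation theorem for primitive
positive definability in $\aleph_0$-categorical structures is due to Bodirsky
and Ne\v{s}et\v{r}il~\cite{BN}.

Each of our two quantifiers has a precedent. Pech and Pech
\cite[Section~3]{PP} extend partial polymorphisms by existentially
quantifying a formula that generates a primitive positive type. They also
characterize the countable structures in which polymorphisms capture
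primitive positive definability; Theorem~\ref{thm:scope} below is a positive
Horn counterpart. Representing a universal variable by an element of a power
that runs through all values is familiar from the finite case; see Chen,
Madelaine and Martin \cite[Section~3.1]{CMM}. Our contribution is to combine
the two devices through the hull of a cylinder.

\section{Preliminaries from model theory}

\subsection{First-order logic}
We fix a structure $\A$ with nonempty universe $A$. Its language is countable
and may contain function symbols and constants. Finite sets count as
countable. The notation $\varphi(\bar x)$ means that the free variables of
$\varphi$ are among $\bar x$; the relation \emph{defined} by
$\varphi(\bar x)$ is $\varphi(\A)=\{\bar a\mid\A\models\varphi(\bar a)\}$.
Maps act on tuples componentwise, and juxtaposition denotes concatenation.
A map between structures is a homomorphism exactly when it preserves the
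truth of atomic formulas.

\subsection{$\aleph_0$-categoricity}
We call $\A$ \emph{$\aleph_0$-categorical} if it is, up to isomorphism, the
only countable model of its first-order theory. We use one classical result,
a part of the theorem of Ryll-Nardzewski (see \cite[Theorem~2.3.13]{CK}):
\emph{if $\A$ is $\aleph_0$-categorical, then for each $n$ only finitely many
subsets of $A^n$ are defined by first-order formulas.}

\section{Preliminaries from constraint satisfaction}

\subsection{Positive Horn formulas}
The \emph{positive Horn} formulas are obtained from atoms by $\wedge$,
$\exists$ and $\forall$. As in \cite{CM}, the atoms include equalities and
the false sentence $\bot$. A relation is \emph{pH-definable} if a positive
Horn formula defines it in $\A$. In particular, $\emptyset$ and $A^n$ are
pH-definable, and so is the intersection of two pH-definable subsets
of~$A^n$.

\subsection{Periodic powers}
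A sequence $p:\N\to A$ is \emph{periodic} if it has a \emph{period} $k>0$,
meaning that $p(i+k)=p(i)$ for all $i$. The periodic sequences form a
substructure $\A^{\per}$ of the direct power $\A^{\N}$. Its universe
$A^{\per}$ is countable whenever $A$ is.

The \emph{columns} of a tuple $\bar p=p_0\cdots p_{n-1}$ from $A^{\per}$ are
the tuples $\bar p(i):=p_0(i)\cdots p_{n-1}(i)$, and we set
\[
\col(\bar p):=\{\bar p(i)\mid i\in\N\}\subseteq A^n .
\]
The components of $\bar p$ have a common period, so $\col(\bar p)$ is finite.
Conversely, every finite nonempty relation has the form $\col(\bar p)$: list
its tuples cyclically. By the definition of direct powers, every atom
$\alpha(\bar x)$ satisfies
\begin{equation}\label{eq:atom}
\A^{\per}\models\alpha(\bar p)\iff\col(\bar p)\subseteq\alpha(\A).
\end{equation}
Finally, for every $\bar p$ and every finite nonempty $E\subseteq A$ there is
$r\in A^{\per}$ with
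\begin{equation}\label{eq:cyl}
\col(\bar p\,r)=\col(\bar p)\times E .
\end{equation}
Indeed, take a common period $k$ of the components of $\bar p$, and let $r$
cycle through $E$, staying on each element for $k$ consecutive positions.

\subsection{Periomorphisms and preservation}
A \emph{periomorphism} of $\A$ is a homomorphism $h:\A^{\per}\to\A$. It
\emph{preserves} a relation $R\subseteq A^n$ if $h(\bar p)\in R$ for every
$n$-tuple $\bar p$ from $A^{\per}$ with $\col(\bar p)\subseteq R$.

\section{Preservation theorem}\label{sec:pres}

\begin{thm}[Main; {\cite[Theorem~6.1]{CM}}]\label{thm:main}
Suppose that $\A$ is $\aleph_0$-categorical, and let $R\subseteq A^n$. Then
$R$ is pH-definable if and only if every surjective periomorphism of $\A$
preserves $R$.
\end{thm}

The forward direction holds in every structure.

\begin{prop}\label{prop:easy}
A surjective periomorphism $h$ of $\A$ preserves $\varphi(\A)$ for every
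positive Horn formula $\varphi(\bar x)$.
\end{prop}

\begin{proof}
We use induction on $\varphi$. Atoms are covered by \eqref{eq:atom}, and
conjunctions are immediate. For the quantifiers, assume
$\col(\bar p)\subseteq\varphi(\A)$.

If $\varphi=\exists y\,\psi$, choose a witness $q(i)$ for each column
$\bar p(i)$, with equal witnesses for equal columns. Then $q$ is periodic and
$\col(\bar p\,q)\subseteq\psi(\A)$, so $h(\bar p)h(q)\in\psi(\A)$.

If $\varphi=\forall y\,\psi$, then $\col(\bar p\,q)\subseteq\psi(\A)$ for
every $q\in A^{\per}$. So $h(\bar p)h(q)\in\psi(\A)$ for every $q$, and
$h(q)$ ranges over all of $A$.

In both cases $h(\bar p)\in\varphi(\A)$.
\end{proof}

For the converse we need two properties of hulls.

\begin{lem}\label{lem:hull}
If $\A$ is $\aleph_0$-categorical, then for all $n$ and all
$X\subseteq A^n$:
\begin{enumerate}
\item[\textup{(H1)}] there is a smallest pH-definable relation
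$[X]\subseteq A^n$ containing $X$, the \emph{pH-hull} of $X$;
\item[\textup{(H2)}] each tuple in $[X]$ lies in $[F]$ for some finite
$F\subseteq X$.
\end{enumerate}
\end{lem}

\begin{proof}
By Ryll-Nardzewski, $A^n$ has finitely many pH-definable subsets. Among those
containing $X$ take a minimal one; it is the smallest, by closure under
intersection. For (H2), take a finite $F\subseteq X$ for which $[F]$ is
maximal. Every $\bar a\in X$ lies in $[F\cup\{\bar a\}]=[F]$, so
$[X]\subseteq[F]$.
\end{proof}

Note that hulls are monotone, and that $F$ in (H2) is nonempty because
$[\emptyset]=\emptyset$. Call a pair $(\bar p,\bar b)$ of tuples from
$A^{\per}$ and $A$ \emph{admissible} if $\bar b\in[\col(\bar p)]$. In other
words, $\bar b$ satisfies in $\A$ every positive Horn formula that all
columns of $\bar p$ satisfy.

\begin{lem}\label{lem:main}
Let $\A$ be countable and satisfy \textup{(H1)} and \textup{(H2)}. If
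$(\bar p,\bar b)$ is admissible, then $h(\bar p)=\bar b$ for some surjective
periomorphism $h$ of $\A$.
\end{lem}

\begin{proof}
We first show how to extend an arbitrary admissible pair.

\medskip
\noindent\emph{Claim.} If $(\bar p,\bar b)$ is admissible, $q\in A^{\per}$
and $c\in A$, then there are $r\in A^{\per}$ and $d\in A$ such that
$(\bar p\,q\,r,\ \bar b\,d\,c)$ is admissible.

\medskip
\noindent\emph{Proof of the claim.} Let $\varphi(\bar x,y,z)$ be a positive
Horn formula defining $[\col(\bar p\,q)\times A]$. Each column $\bar p(i)$
satisfies $\exists y\forall z\,\varphi$, with witness $q(i)$. By
admissibility so does $\bar b$, with some witness $d$. In particular,
\[
\bar b\,d\,c\in[\col(\bar p\,q)\times A].
\]
By (H2) this remains true when $A$ is replaced by a suitable finite nonempty
subset $E$. By \eqref{eq:cyl}, we have
$\col(\bar p\,q)\times E=\col(\bar p\,q\,r)$ for some $r\in A^{\per}$.
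\hfill$\dashv$

\medskip
Write $A^{\per}=\{q_0,q_1,\ldots\}$ and $A=\{c_0,c_1,\ldots\}$, allowing
repetitions. Starting from the given pair, apply the claim to $q_j,c_j$ for
$j=0,1,\ldots$ in turn. This produces two sequences
\[
\begin{array}{cccccc}
\bar p&q_0&r_0&q_1&r_1&\cdots\\
\bar b&d_0&c_0&d_1&c_1&\cdots
\end{array}
\]
with arbitrarily long admissible pairs of initial segments. By
\eqref{eq:atom} and admissibility, an atom that holds in $\A^{\per}$ of some
entries of the upper sequence holds in $\A$ of the entries below them.
Applied to equalities, this shows that sending each upper entry to the one
below it is a well-defined map $h$. Applied to all atoms, it shows that $h$
is a homomorphism. The map is defined on every $q_j$, takes every value
$c_j$, and sends $\bar p$ to $\bar b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:easy} gives one direction. Now let $R$ be preserved by
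all surjective periomorphisms, and let $\bar b\in[R]$. By (H2),
$\bar b\in[F]$ for a finite nonempty $F\subseteq R$; write $F=\col(\bar p)$.
Lemma~\ref{lem:main} gives a surjective periomorphism $h$ with
$h(\bar p)=\bar b$. As $h$ preserves $R$, we get $\bar b\in R$. Hence $R$
equals the pH-definable relation $[R]$.
\end{proof}

\section{Characterization of the pH-hull}\label{sec:hull}

In \cite{CM} the following is deduced from the main theorem by a separate
argument, which composes periomorphisms through several isomorphisms of
powers. Here it is already contained in what we have proved.

\begin{thm}[{\cite[Theorem~7.1]{CM}}]
If $\A$ is $\aleph_0$-categorical and $R\subseteq A^n$, then
\[
[R]=\{h(\bar p)\mid h\text{ is a surjective periomorphism of $\A$ and }
\col(\bar p)\subseteq R\}.
\]
\end{thm}

\begin{proof}
The inclusion $\subseteq$ follows from (H2) and Lemma~\ref{lem:main}, as in
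the preceding proof. For $\supseteq$, apply Proposition~\ref{prop:easy} to a
formula defining $[R]$.
\end{proof}

\section{Discussion}\label{sec:disc}

Apart from countability, we used $\aleph_0$-categoricity only to obtain (H1)
and (H2). Both are in turn consequences of the preservation theorem.

\begin{thm}\label{thm:scope}
For a countable structure $\A$, the following are equivalent.
\begin{enumerate}
\item The pH-definable relations are exactly the relations preserved by all
surjective periomorphisms of $\A$.
\item \textup{(H1)} and \textup{(H2)} hold for all $n$ and all
$X\subseteq A^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The proof of Theorem~\ref{thm:main} derives (1) from (2). Assume (1). The
subsets of $A^n$ preserved by all surjective periomorphisms are closed under
arbitrary intersections, which gives (H1). For (H2), let $U$ be the union of
the hulls $[F]$ over all finite $F\subseteq X$. This union is directed. So if
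$\col(\bar p)\subseteq U$, then the finite set $\col(\bar p)$ is contained in
a single $[F]$, and every surjective periomorphism maps $\bar p$ into
$[F]\subseteq U$. By (1), $U$ is pH-definable. It contains $X$, and therefore
it contains $[X]$.
\end{proof}

\begin{exa}
The group $(\mathbb Q,+)$ is not $\aleph_0$-categorical, since the equations
$y=x+\cdots+x$ define infinitely many binary relations. By induction on
formulas, each pH-definable relation is empty or a linear subspace of some
$\mathbb Q^n$. For the universal quantifier, note that if a subspace
$V\subseteq\mathbb Q^{n+1}$ contains one line $\{\bar a\}\times\mathbb Q$,
then it contains $(0,\ldots,0,1)$, so quantifying the last coordinate
universally or existentially gives the same set. By counting dimensions,
every nonempty family of pH-definable subsets of $\mathbb Q^n$ has a minimal
and a maximal member. The proof of Lemma~\ref{lem:hull} needs no more than
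this, so the preservation theorem holds in $(\mathbb Q,+)$.
\end{exa}

We close with a remark on what has been bypassed. Lemma~6.3 of \cite{CM}
says that if $\A$ and $\B$ are $\aleph_0$-categorical and $\B$ satisfies the
positive Horn theory of $\A$, then $\B$ is a homomorphic image of
$\A^{\per}$. This is of independent interest, and we neither use nor reprove
it. A formula defining the hull of $X$ implies, in $\A$, every positive Horn
formula true on $X$, but such implications need not carry over to $\B$. For
the preservation theorem the target is $\A$ itself, and this is why one
formula can take the place of a type.

\end{document}
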